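# A first-principles bound on the crossover line of the thermoremanent magnetization in spin glasses

Claude

*Autonomous unpublished manuscript*

Near the transition temperature $T_c$, the characteristic time of the thermoremanent magnetization (TRM) of CuMn stops following the waiting time and settles on a crossover line. This line has been described by $t_{co}\propto|T-T_c|^{z\nu}/H^2$, where the temperature factor was derived from a postulate and the field factor was fitted. In this paper, we derive the factor $1/H^2$ from the master equation, as a rigorous lower bound, and we express its amplitude through measurable susceptibilities. For the Edwards–Anderson model in any dimension, we define the crossover as the time at which the waiting time-independent TRM departs from the fluctuation-dissipation relation by a fraction $\kappa$ of the order parameter. In weak fields, this time is at least

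$$\kappa^2\tau_0\left(\frac{k_BT}{\mu H}\right)^2\frac{\chi_{Curie}-\chi_{FC}}{\chi_{TRM}} .$$

The waiting time needed to reach this regime also grows at least as $1/H^2$. A solvable family of models shows that no bound valid for all relaxational magnets can have a larger field exponent. The amplitude of a $1/H^2$ line cannot vanish faster than the order parameter, which excludes the factor $|T-T_c|^{z\nu}$ as its weak-field critical form. The bounds do not account for the magnitude of the measured times.

## 1 Introduction

The purpose of this paper is to find what the microscopic dynamics allows for the field and temperature dependence of the TRM crossover line. We first recall the waiting time effect and earlier work on its suppression. Section 2 defines the model and prepares two tools, Section 3 states the results, and Section 4 derives them and compares them with experiment.

Aging in spin glasses was reported in 1983 [1]. In its TRM version, a sample is cooled in a field $H$ and held for a waiting time $t_w$. The field is then cut, and the magnetization $M(t)$ is recorded. The rate $S(t)=-dM/d\ln t$ peaks at a time $t_w^{eff}$ of order $t_w$. The shift of this peak with field was used in [2] to count correlated spins. It was later described by a scaling law [3], which was applied to the TRM protocol in [4].

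Closer to $T_c$, the peak time decreases rapidly [5] and becomes independent of $t_w$. In 2024, Kenning et al. [6] mapped this crossover line from 9.6 to 96 Oe and fitted it, with $z\nu=7$, to

$$t_{co}=\frac{A'T_c}{H^2T}\left|\frac{T-T_c}{T_c}\right|^{z\nu}.\tag{1}$$

They obtained the temperature factor by postulating an Arrhenius law that contains the critical fluctuation time. Two theoretical forms for the field factor failed to fit, and $H^2$ was adopted empirically.

On the theoretical side, a field interrupts aging in the droplet picture [7] and in the spherical model, as Cugliandolo and Dean showed [8]. The work closest to ours in method is that of Cugliandolo, Dean and Kurchan [9]. They used the entropy production to bound both the speed of an observable and the violation of the fluctuation-dissipation theorem (FDT) by an infinitesimal probe. Speed limits for jump processes were given in [10]. Our first result is an application of that idea.

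The main new steps are to connect such a bound with the finite-field TRM and to determine how much free energy remains to drive the slow decay. Both steps must be uniform in the sample size, because the state of a macroscopic sample in a field is not a small perturbation of its zero-field state.

## 2 Theoretical methods

We consider $N$ Ising spins of moment $\mu$. We measure time in units of the attempt time $\tau_0$ and write

$$b=\mu H/k_BT>0,\qquad\theta=\tanh b .$$

Spin $j$ flips at the heat-bath rate $c_j(\sigma)=1/(1+e^{\Delta E_j/k_BT})\le1$, where $\Delta E_j$ is the energy change. The flipped configuration is $\sigma^j$, and $\nabla_jg=g(\sigma^j)-g(\sigma)$. The zero-field generator is $Lg=\sum_jc_j\nabla_jg$, and $P_t=e^{tL}$.

We represent the waiting time-independent regime by $t_w\to\infty$ at fixed $N$. The state at the cut is then the Gibbs state $\pi$ in the field. It evolves into $p_t=\pi P_t$, which tends to the zero-field Gibbs state $\pi_0$. Let $m_i(t)=\langle\sigma_i(t)\rangle$, and let $\mathbb E$ be the disorder average. We define

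$$M(t)=\frac1N\sum_i\mathbb E\,m_i(t),\quad C(t)=\frac1N\sum_i\mathbb E\langle\sigma_i(0)\sigma_i(t)\rangle,\quad Q(t)=\frac1N\sum_i\mathbb E\,m_i(0)m_i(t).\tag{2}$$

Here $q=Q(0)$ is the order parameter in the field, and $Q(t)$ measures how much of the frozen pattern survives. For $0<\kappa<1$, the crossover time $t_\kappa$ is the first time at which $Q(t)=(1-\kappa)q$.

The excess free energy per spin, in units of $k_BT$, is

$$F(t)=\frac1N\,\mathbb E\sum_\sigma p_t\ln\frac{p_t}{\pi_0}\ge0,\qquad w\equiv F(0)=bM(0)-\int_0^bM_{eq}(b')\,db',\tag{3}$$

where $M_{eq}$ is the equilibrium magnetization curve.

By the Edwards–Anderson (EA) model, we mean independent, symmetrically distributed pair couplings on a graph in which each site has at most $r$ neighbors. A gauge transformation with independent random signs $\eta_i$ turns the uniform field into $b\eta_i$, with $\eta$ independent of the couplings. It leaves $C$, $Q$ and $F$ unchanged and gives $M=N^{-1}\sum_i\mathbb E\,\eta_im_i$. We use this gauge for the EA model throughout. Its advantage is that $L$ does not depend on $\eta$.

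**The first tool** is a version of Gaussian integration by parts for a uniform field. If $g(\sigma)$ does not depend on $\eta$ and $\|g\|$ bounds its modulus, then

$$\left|\theta^{-1}\mathbb E\,\eta_i\pi(g)-\mathbb E\,\mathrm{Cov}_\pi(\sigma_i,g)\right|\le\theta^2\|g\|.\tag{4}$$

To prove this, let $g_\pm$ be the means of $g$ conditional on $\sigma_i=\pm1$, and put $\gamma=(g_+-g_-)/2$. These do not depend on $\eta_i$. With $m=\pi(\sigma_i)$, we have $\pi(g)=(g_++g_-)/2+\gamma m$ and $\mathrm{Cov}_\pi(\sigma_i,g)=\gamma(1-m^2)$. Also, $m=(u+\eta_i\theta)/(1+\eta_i\theta u)$, where $u$ is the mean of $\sigma_i$ with its own field removed. Averaging over $\eta_i$ alone gives

$$\frac{\overline{\eta_im}}{\theta}=\frac{1-u^2}{1-\theta^2u^2}\equiv I\in[0,1],\qquad\overline{1-m^2}=I\,\frac{(1-\theta^2)(1+\theta^2u^2)}{1-\theta^2u^2}.\tag{5}$$

The last fraction lies between $1-\theta^2$ and $1+\theta^2$, and $|\gamma|\le\|g\|$. This proves Equation 4. Equation 5 also gives $0\le M_{eq}(b)\le b$, so $w\le b^2$.

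**The second tool** is locality [11]. Run two copies that differ only at site $j$ with the same clocks and random numbers. A new discrepancy can arise only next to an existing one, so the probability of a discrepancy at $i$ is at most $(e^{t\Gamma})_{ij}$, where $\Gamma$ is the adjacency matrix. With $|||g|||=\sum_j\|\nabla_jg\|$, this gives

$$\sum_i\|\nabla_jP_t\sigma_i\|\le2e^{rt},\qquad|||P_tg|||\le e^{rt}|||g|||.\tag{6}$$

Fix a time $s$. We write $O(b^n)$ for anything bounded by $Kb^n$ when $b\le1$, with $K$ depending only on $s$ and $r$.

Zero-field detailed balance gives $\pi(\sigma^j)c_j(\sigma^j)=e^{-2b\eta_j\sigma_j}\pi(\sigma)c_j(\sigma)$. Symmetrizing under $\sigma\to\sigma^j$, we obtain

$$\Big|\pi(g'Lg)+\tfrac12\sum_j\pi(c_j\nabla_jg\,\nabla_jg')\Big|\le\tfrac12(e^{2b}-1)\,\|g'\|\,|||g|||.\tag{7}$$

Suppose that both norms of $g$ and $g'$ are $O(1)$. Then, for $t\le2s$,

$$\pi(Lg)=O(b),\qquad\pi(g'P_tg)=\pi(gP_tg')+O(b).\tag{8}$$

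The first relation is Equation 7 with $g'=1$. The second follows by differentiating $\pi(P_{t-v}g\cdot P_vg')$ with respect to $v$ and using the symmetry of the sum in Equation 7. Since $L\sigma_i=-2c_i\sigma_i$ involves at most $r+1$ spins, Equation 8 applies to $P_t\sigma_i$, $P_tL\sigma_i$, and products of two such functions.

## 3 Results and analysis

**Result 1: the stored energy limits the crossover time.** For any couplings, field and temperature, and for any $N$,

$$t_\kappa\ge\frac{\kappa^2q}{2w}.\tag{9}$$

No disorder average is needed, so this includes RKKY couplings. For the EA model, it gives $t_\kappa\ge\kappa^2q/2b^2$.

**Result 2: the crossover is visible in the TRM.** For the EA model, at all times and fields,

$$\Big|\Big[\frac{M(t)}{\theta}-\big(C(t)-q\big)\Big]-\big[q-Q(t)\big]\Big|\le\theta^2.\tag{10}$$

This is Equation 4 with $g=P_t\sigma_i$. The first bracket is the departure of the TRM from the FDT. Thus, up to $\theta^2$, the time $t_\kappa$ is when this departure reaches $\kappa q$. Both response and correlation are accessible experimentally [12].

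**Result 3: the amplitude is set by the remanence.** This is our main result. For the EA model and $b\le1$,

$$F(s)\le\frac b2M(2s)+\Big[w-\frac b2M(0)\Big]+Kb^3,\tag{11}$$

where $K$ depends only on $s$ and $r$. In particular, it is independent of $N$, $T$ and the coupling distribution.

Now fix any observation time $t_o$ and let $b\to0$. The size $N$ may vary arbitrarily and may be sent to infinity first. Suppose that the response is linear in this limit:

$$M(0)/b\to\chi_{FC},\qquad w/b^2\to\chi_{FC}/2,\qquad M(t_o)/b\to\chi_{TRM}.$$

These susceptibilities are in units of the Curie value. By Equation 10, $q\to q_0=1-\chi_{FC}$. If $q_0>0$, as in the spin glass phase, then

$$\boxed{\ \liminf_{b\to0}\,b^2t_\kappa\ \ge\ \kappa^2\,\frac{1-\chi_{FC}}{\chi_{TRM}}\ }\tag{12}$$

The right side is read as infinite if $\chi_{TRM}=0$. There are no adjustable parameters.

The same bound reaches the peak of $S(t)$. Take an interval $[t_1,t_w^{eff}]$ on its rising side, with area $M(t_1)-M(t_w^{eff})=\alpha\theta$. Its fluctuation-dissipation ratio is $X=\alpha/[C(t_1)-C(t_w^{eff})]$, and aging is characterized by $X<1$ [12]. If $\alpha(1/X-1)\ge D>0$ as $b\to0$, then

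$$\liminf_{b\to0}\,b^2t_w^{eff}\ge\frac{D^2}{q_0\,\chi_{TRM}}.\tag{13}$$

**Result 4: the regime cannot be reached early.** In [6], $t_{co}$ is also the waiting time beyond which nothing changes. Start the EA model from a random configuration and apply any schedule of temperature and field. Let $q(t_w)=N^{-1}\sum_i\mathbb E\langle\sigma_i(t_w)\rangle^2$ be the overlap of two independent runs on the same sample. Then

$$q(t_w)\le\frac13\int_0^{t_w}\sinh^22b(t)\,dt.\tag{14}$$

At constant $T$ and $H$, $q(t_w)$ tends to $q$ as $t_w\to\infty$. It cannot reach $(1-\kappa)q$ before $t_w=3(1-\kappa)q/\sinh^22b$.

**Result 5: the exponent 2 is optimal.** Equation 9 also holds for continuous spins with overdamped dynamics, with the factor 2 replaced by the diffusion constant.

Consider the $N\to\infty$ spherical spin glass with unit mobility, $k_B=1$, and a field $h$. Let $x\ge0$ be the distance of a coupling eigenvalue from the upper edge of the spectrum. Assume that its density $\rho(x)$ is bounded, has compact support, and behaves as $\rho_0x^a$ at small $x$, with $0<a<1$. At fixed $\epsilon=1-T/T_c\in(0,1)$ and $h\to0$,

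$$t_\kappa\sim u_\kappa\left[\frac{\sin\pi a}{\pi a\rho_0}\,\frac{\epsilon}{h^2}\right]^{1/(1-a)},\tag{15}$$

where $u_\kappa$ depends only on $a$ and $\kappa$. The field exponent $2/(1-a)$ comes arbitrarily close to 2. Hence no bound covering all relaxational magnets can have a higher power of $1/H$. For $a=1/2$ and $T\to0$, the scale in Equation 15 agrees with the time found in [8].

## 4 Discussion

We begin with the energy argument behind Result 1. Write $j_+=p_t(\sigma)c_i(\sigma)$ and $j_-=p_t(\sigma^i)c_i(\sigma^i)$ for the two fluxes along a flip of spin $i$. Before averaging over disorder, the master equation gives

$$\dot m_i=2\sum_{\sigma:\sigma_i=-1}(j_+-j_-),\qquad-N\dot F=\sum_i\sum_{\sigma:\sigma_i=-1}(j_+-j_-)\ln\frac{j_+}{j_-}.\tag{16}$$

Each term of the second sum is at least $2(j_+-j_-)^2/(j_++j_-)$. For each $i$, the sum of $j_++j_-$ is the mean flip rate, which is at most 1. The Cauchy–Schwarz inequality therefore gives

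$$\frac1N\sum_i\mathbb E\,\dot m_i^2\le-2\dot F,\qquad\text{and hence}\qquad\dot Q^2\le-2q\dot F.\tag{17}$$

For continuous spins with diffusion constant $D_0$, the local mean velocity is $v=-D_0\nabla\ln(p_t/\pi_0)$. Then $\dot m=\langle v\rangle$ and $-N\dot F=\langle|v|^2\rangle/D_0$, so Equation 17 holds with $D_0$ in place of 2.

We integrate $|\dot Q|$ separately before and after a time $s$, applying Cauchy–Schwarz to each part. For $t_1\le t_2$,

$$|Q(t_2)-Q(t_1)|\le\sqrt q\left[\sqrt{2sw}+\sqrt{2t_2F(s)}\right].\tag{18}$$

Setting $s=t_1=0$ proves Result 1.

Much of $w$ is released by fast processes that hardly move the frozen pattern. To prove Result 3, we need a lower bound on this early dissipation. We use the variational form of the entropy production (see, for example, [13]), which rests on

$$j_+\ln(j_+/j_-)-j_++j_-\ge j_+y-j_-(e^y-1)\qquad\text{for all real }y.$$

Sum this over all $\sigma$ and all sites, with $y=y_j(\sigma)$ chosen odd under $\sigma\to\sigma^j$. The terms $-j_++j_-$ cancel, and we obtain

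$$-N\dot F\ge\mathbb E\sum_jp_t\big(c_j[\,y_j+1-e^{-y_j}]\big).\tag{19}$$

For $t\le s$, we choose

$$y_j=-\nabla_j\Phi,\qquad\Phi=b\sum_i\eta_i\varphi_i,\qquad\varphi_i=P_t\sigma_i .$$

Equation 6 gives $|y_j|\le2be^{rt}$. The bracket in Equation 19 is therefore $2y_j-y_j^2/2+O(b^3)$.

The term linear in $y_j$ is given exactly by the TRM at twice the time:

$$-2\,\mathbb E\,p_t(L\Phi)=-2b\sum_i\mathbb E\,\eta_i\pi(P_{2t}L\sigma_i)=-2NbM'(2t).\tag{20}$$

The quadratic term is

$$-\frac{b^2}2\sum_j\sum_{i,k}\mathbb E\,\eta_i\eta_k\,p_t(c_j\nabla_j\varphi_i\nabla_j\varphi_k).\tag{21}$$

Reversing one sign $\eta_i$ changes $\pi$, and hence $p_t$, pointwise by a factor between $e^{-4b}$ and $e^{4b}$. Each expectation with $i\ne k$ is thus at most $\frac12(e^{4b}-1)\|\nabla_j\varphi_i\|\,\|\nabla_j\varphi_k\|$ in modulus. By Equation 6, these terms contribute $N\,O(b^3)$ in total.

For $i=k$, we use the identity $\sum_jc_j(\nabla_j\varphi_i)^2=L\varphi_i^2-2\varphi_iL\varphi_i$. Put $g_i=P_{2t}L\sigma_i$. Equation 8 gives $p_t(L\varphi_i^2)=O(b)$ and $\pi(g_i)=O(b)$. It also gives

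$$p_t(\varphi_iL\varphi_i)=\pi(\varphi_iL\varphi_i)+O(b)=\pi(\sigma_ig_i)+O(b)=\mathrm{Cov}_\pi(\sigma_i,g_i)+O(b).\tag{22}$$

By Equation 4, the site and disorder average of this covariance is $M'(2t)/b+O(b^2)$. Equation 21 therefore equals $N[\,bM'(2t)+O(b^3)]$. Adding Equation 20, we find

$$-\dot F(t)\ge-bM'(2t)+O(b^3).\tag{23}$$

Integration from 0 to $s$ proves Equation 11.

Now take $s=t_o/2$ and let $b\to0$. The bracket in Equation 11 is $o(b^2)$, so $2F(s)\le b^2[\chi_{TRM}+o(1)]$. The term $\sqrt{2sw}$ in Equation 18 tends to zero. Consequently, a change of $Q$ by at least $D+o(1)$, completed by time $t_2$, requires

$$\liminf b^2t_2\ge D^2/(q_0\chi_{TRM}).$$

Taking $D=\kappa q_0$ proves Equation 12. Over the interval on the rising side of the peak, Equation 10 shows that $Q$ falls by at least $\alpha(1/X-1)-2\theta^2$. This proves Equation 13 and completes Result 3.

We turn to Result 4, for which we use a likelihood-ratio argument in the spirit of fluctuation-response inequalities [14]. Reversing $\eta_j$ changes only the rate $c=c_j$. It becomes $c'=ce^{-y}/(1-c+ce^{-y})$, with $|y|=4b$. Since $(1-c+ce^{-y})^2\ge4c(1-c)e^{-y}$,

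$$\frac{(c'-c)^2}{c}=\frac{c(1-c)^2(e^{-y}-1)^2}{(1-c+ce^{-y})^2}\le\sinh^22b.\tag{24}$$

Let $\Lambda_j$ be the ratio of the path probabilities with and without this reversal. It has mean 1, and

$$\frac{d}{dt}\langle\Lambda_j^2\rangle=\Big\langle\Lambda_j^2\,\frac{(c'-c)^2}{c}\Big\rangle .$$

Hence $\langle\Lambda_j^2\rangle\le e^B$, where $B$ is the integral in Equation 14. For $j\ne k$, the product $\Lambda_j\Lambda_k$ is the likelihood ratio for reversing both signs, so it also has mean 1. The variables $\Lambda_j-1$ are therefore orthogonal.

Reversing $\eta_j$ changes $m_i=\langle\sigma_i(t_w)\rangle$ by $\delta_jm_i=\langle(\sigma_i(t_w)-m_i)(\Lambda_j-1)\rangle$. Bessel's inequality gives

$$\sum_j(\delta_jm_i)^2\le(1-m_i^2)(e^B-1).\tag{25}$$

For independent signs, the Efron–Stein inequality [15] states that $\mathrm{Var}_\eta\,m_i\le\frac14\sum_j\mathbb E_\eta(\delta_jm_i)^2$. Moreover, $m_i$ is odd under $\eta\to-\eta$ and so has zero mean. Averaging over sites and couplings yields

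$$B\ge\ln\frac{1+3q(t_w)}{1-q(t_w)}\ge3q(t_w).\tag{26}$$

The last step holds because the logarithm has slope at least 3 on $[0,1)$. This proves Result 4.

For Result 5, we use the standard mode equations of the spherical model [8]. The eigenvectors are randomly oriented, so every mode feels a mean square field $h^2$. In equilibrium, mode $x$ has squared mean $h^2/(x+\delta)^2$ and variance $T/(x+\delta)$. The gap $\delta>0$ is fixed by

$$1=T\int\frac{\rho\,dx}{x+\delta}+q,\qquad q=h^2\int\frac{\rho\,dx}{(x+\delta)^2},\qquad\frac1{T_c}=\int\frac{\rho\,dx}x.\tag{27}$$

As $h\to0$, we have $\delta\to0$ and $q\to\epsilon$. Also, $q\sim h^2\rho_0\delta^{a-1}\pi a/\sin\pi a$. Thus $1/\delta$ is asymptotic to the factor multiplying $u_\kappa$ in Equation 15.

After the cut, the mean of mode $x$ is multiplied by $e^{-xt}/\sqrt{G(t)}$. The spherical constraint gives $G=G_0+k*G$, where $*$ is convolution in time and

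$$k(t)=2T\int\rho\,e^{-2xt}dx,\qquad G_0(t)=\int\rho\,e^{-2xt}\Big[\frac{h^2}{(x+\delta)^2}+\frac T{x+\delta}\Big]dx.\tag{28}$$

Define

$$f(u)=\frac{\sin\pi a}{\pi a}\int_0^\infty\frac{y^ae^{-uy}}{(1+y)^2}\,dy,\qquad f(0)=1 .$$

By dominated convergence, uniformly in $t$,

$$G_0(t)=\epsilon f(2\delta t)+T\int\frac{\rho\,e^{-2xt}}x\,dx+o(1).$$

When $f$ is replaced by 1 and the error is dropped, the solution is $G=1$. Therefore

$$G-1=U*\{\epsilon[f(2\delta t)-1]+o(1)\},\qquad U=\sum_{n\ge0}k^{*n}.$$

Since $\int k\,dt=1-\epsilon$, the measure $U$ has total mass $1/\epsilon$, and it does not depend on $h$. Uniform continuity of $f$ then gives $G(t)=f(2\delta t)+o(1)$. Consequently, uniformly for bounded $u=\delta t$,

$$\frac{Q(t)}q\to\frac{f(u)}{\sqrt{f(2u)}}.\tag{29}$$

This function decreases strictly because $\ln f$ is strictly convex, and it tends to zero because $f(u)$ falls as $u^{-1-a}$. It equals $1-\kappa$ at a unique $u_\kappa$, which proves Equation 15.

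We can now return to Equation 1. Suppose that $t_\kappa\sim\mathcal A(T)H^{-n}$ in weak fields at fixed $T<T_c$. Result 1 gives $n\ge2$, so the measured exponent is the smallest one possible. In particular, the crossover time diverges as $H\to0$ throughout the ordered phase, in line with the steepening of the line noted in [6]. The factor $H^2$ in the bound comes from the stored energy and needs no diverging nonlinear susceptibility.

If $n=2$, Equation 12 requires

$$\mathcal A(T)\ge\kappa^2\tau_0\left(\frac{k_BT}\mu\right)^2\frac{q_0}{\chi_{TRM}}.\tag{30}$$

Choosing $t_o=0$ shows that $\mathcal A$ cannot vanish faster than $q_0\propto\epsilon^\beta$. A temperature-independent field-cooled magnetization, as observed in CuMn, corresponds to $\beta=1$. Equation 1 would need $\beta\ge7$.

Choosing $t_o$ large gives more, once the behavior of the remanence is specified:

- If $\chi_{TRM}$ vanishes at $T_c$ at least as fast as $q_0$, then $\mathcal A$ cannot vanish at all.
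- With the mean-field forms $q_0\propto\epsilon$ and $\chi_{TRM}\propto\epsilon^2$ [16], $\mathcal A$ must grow at least as $1/\epsilon$.
- If $\chi_{TRM}\to0$ as $t_o\to\infty$, as in the droplet picture [7], then $H^2t_\kappa\to\infty$ and $n=2$ is impossible.

A line that falls toward $T_c$ is still allowed when $n>2$, as Equation 15 illustrates.

Finally, we state what has not been shown. For the EA model, our results are lower bounds, and they do not determine the line itself. They transfer to the peak of $S(t)$ only when that peak violates the FDT, and the conclusions about $\mathcal A(T)$ need $D$ in Equation 13 to be of order $q_0$. We have also assumed purely relaxational dynamics.

The bounds do not contradict the fit of [6] within its measured range. With $\mu\approx5\mu_B$ and $\tau_0=1.5\times10^{-12}$ s, the scale $\tau_0/b^2$ is about $4\times10^{-5}$ s at 29 K and 16 Oe. This is far below the observed times. What is excluded is the reading of Equation 1 as the weak-field critical law. Replacing $\tau_0$ by a collective time in a controlled way remains an open problem.

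In summary, we derived the $1/H^2$ dependence of the crossover line as a rigorous lower bound, both for the decay time and for the waiting time. We showed that its exponent is optimal among relaxational magnets. Its amplitude is bounded by the ratio $(\chi_{Curie}-\chi_{FC})/\chi_{TRM}$, which can be read from standard magnetization measurements and which excludes the factor $|T-T_c|^{z\nu}$.

## Data availability statement

No experimental or numerical data were generated for this article.
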